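# A short proof of the Martin boundary theorem for random walks killed outside a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignatiouk-Robert determined the Martin boundary and the minimal harmonic functions of a random walk with drift on $\mathbb Z^d$, killed on leaving a half-space. We give a short elementary proof of her full theorem, including the directions parallel to the boundary. The main observation is this: if we delete from a path a block of steps whose sum $u$ does not point downwards, and move the starting point by $u$, then the path stays in the half-space and keeps its endpoint.

## 1. The theorem

Let $\xi,\xi_1,\xi_2,\dots$ be independent with law $\mu$ on $\mathbb Z^d$. Put $S_n=S_0+\xi_1+\dots+\xi_n$, and write $\mathbb P_z$ when $S_0=z$. We assume:

**(A)** The walk is irreducible on $\mathbb Z^d$, the function $\varphi(a)=\mathbb E\,e^{a\cdot\xi}$ is finite for all $a\in\mathbb R^d$, and $m=\mathbb E\,\xi\ne0$.

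Let $H=\{z\in\mathbb Z^d:z_d\ge1\}$, let $Y_n$ be the last coordinate of $S_n$, and let $\tau=\inf\{n\ge0:Y_n\le0\}$. For $z,y\in H$ put
$$p_n(z,y)=\mathbb P_z(S_n=y,\ \tau>n),\qquad G(z,y)=\sum_{n\ge0}p_n(z,y).$$
The sum is finite because $m\neq0$. A function $h:H\to[0,\infty)$ is *harmonic* if $h(z)=\sum_{w\in H}\mu(w-z)h(w)$ for all $z\in H$. A nonzero harmonic function $h$ is *minimal* if every harmonic $h'\le h$ is a multiple of $h$.

The statement uses some classical geometry [5, 12]. The set $D=\{\varphi\le1\}$ is compact and convex, and $a\mapsto\nabla\varphi(a)/|\nabla\varphi(a)|$ is a homeomorphism from $\partial D=\{\varphi=1\}$ onto the unit sphere. Denote its inverse by $q\mapsto a(q)$. Let $\partial_+D=\{a\in\partial D:\partial_d\varphi(a)\ge0\}$. For $a\in\partial_+D$ and $z\in H$ define
$$
h_a(z)=\begin{cases}
e^{a\cdot z}-\mathbb E_z\big[e^{a\cdot S_\tau};\ \tau<\infty\big]&\text{if }\partial_d\varphi(a)>0,\\[3pt]
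z_d\,e^{a\cdot z}-\mathbb E_z\big[Y_\tau\,e^{a\cdot S_\tau};\ \tau<\infty\big]&\text{if }\partial_d\varphi(a)=0.
\end{cases}
$$
We say that $y_j\to\infty$ *in direction* $q$ if $|y_j|\to\infty$ and $y_j/|y_j|\to q$.

**Theorem** (Ignatiouk-Robert [7, Theorem 1]). *Assume (A). The functions $h_a$, $a\in\partial_+D$, are finite and positive, and the following hold.*

1. *The minimal harmonic functions are exactly the positive multiples of the functions $h_a$, $a\in\partial_+D$.*
2. *Let $q$ be a unit vector with $q_d\ge0$, and let $y_j\in H$ tend to infinity in direction $q$. Then for all $z,z_0\in H$,*
$$\lim_{j\to\infty}\frac{G(z,y_j)}{G(z_0,y_j)}=\frac{h_{a(q)}(z)}{h_{a(q)}(z_0)}.$$

In [7] the walk $(Y_n)$ is also assumed to be aperiodic. We do not need this.

## 2. Earlier proofs, and what is new

The analogue without killing is due to Ney and Spitzer [12], who used exponential tilting and a local limit theorem. For the half-space I know of two proofs of part 2 that cover all directions. One is the original [7]. The other, which is more direct, is Ignatiouk-Robert's later treatment of convex cones [9]. It rests on her theory of ladder heights in semigroups [8] and expresses the limit through a renewal function. Her exact asymptotics for $G$ in [10], obtained by Fourier analysis, cover only the directions with $q_d>0$. For $d=2$ and drift parallel to the boundary, Nguyen and Wachtel [13] prove local limit theorems for the killed walk.

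The theorem is not new. What is new is a proof that avoids the machinery of both [7] and [9]:

| Task | In [7] | In [9] | Here |
|---|---|---|---|
| Compare starting points | Bernoulli part decomposition for Markov-additive processes, then an analysis of the period | Bernoulli part decomposition and a coupling | Delete one block of steps (Lemma 1) |
| Bound $G$ from below | Sample path large deviation principle for the killed walk | Large deviation estimates | Law of large numbers (Lemma 2) |
| Identify the limit | First classify all harmonic functions, using Choquet–Deny theory, spectral radii and Doney's theorem [2] | Ladder height theory of [8] | Take a first difference in one dimension (Lemma 3) |

Part 1 then follows from part 2 in a few lines.

Several ideas are borrowed. The plan of showing that limits of Martin kernels are monotone, and then identifying the monotone harmonic functions, is that of [9]. Absorbing exponentially small errors by a subexponential lower bound on $G$ comes from Foley and McDonald [4] and from [7]. The reordering of steps in Lemma 2(a) and the time reversal in Lemma 3 also appear in [7]. Counting the occurrences of a given step is an old device from the ratio limit theorem for unkilled walks [1, 11].

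Beyond the Markov property, the proof of part 2 quotes only three textbook facts:

- the strong law of large numbers;
- a nondegenerate mean-zero walk on $\mathbb Z$ is almost surely unbounded below;
- Hoeffding's inequality [6]: if $N$ is binomial with parameters $(k,\rho)$, then $\mathbb P(N\le(\rho-s)k)\le e^{-2s^2k}$ for $s>0$.

For part 1 we also use, as [7] does, the general Poisson–Martin representation theorem, stated in Section 4.

## 3. Three lemmas

Throughout this section we assume (A) and $m_d\ge0$. We write $e_1,\dots,e_d$ for the standard basis.

**Lemma 1 (deleting a block).** *Let $u\in\mathbb Z^d$ with $u_d\ge0$, and let $0<\varepsilon<1$. There are $C,c>0$ such that*
$$(1-\varepsilon)\,G(z,y)\le G(z+u,y)+Ce^{-c|y-z|}\qquad\text{for all }z,y\in H.$$

*Proof.* By irreducibility, choose $r\ge1$ with $\rho:=\mathbb P(\xi_1+\dots+\xi_r=u)>0$. Cut the steps into consecutive blocks of length $r$, and let $B_i$ be the event that the $i$-th block has sum $u$. Let $A_n=\{S_n=y,\ \tau>n\}$ and $k=\lfloor n/r\rfloor$. We claim that
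$$\mathbb P_z(A_n\cap B_i)\le\rho\,p_{n-r}(z+u,y)\qquad(1\le i\le k).\tag{1}$$
Let $S'$ start at $z+u$ and take the steps of $S$ with the $i$-th block deleted. Then $S'$ is a $\mu$-walk independent of $B_i$. On $B_i$ we have
$$S'_t=S_t+u\quad\text{for }t\le(i-1)r,\qquad S'_t=S_{t+r}\quad\text{for }t\ge(i-1)r.$$
Since $u_d\ge0$, on $A_n\cap B_i$ the walk $S'$ stays in $H$ up to time $n-r$, and $S'_{n-r}=y$. This proves (1).

Let $N_n$ count how many of $B_1,\dots,B_k$ occur, and let $R_n=\{N_n\le(1-\varepsilon)\rho k\}$. For $n<r$ the event $R_n$ is certain. For $n\ge r$, summing (1) over $i$ gives
$$(1-\varepsilon)\rho k\;\mathbb P_z(A_n\setminus R_n)\le\mathbb E_z[N_n;A_n]\le\rho k\;p_{n-r}(z+u,y).$$
Cancel $\rho k$ and sum over $n$:
$$(1-\varepsilon)\,G(z,y)\le G(z+u,y)+\sum_{n\ge0}\mathbb P_z(A_n\cap R_n).$$

It remains to bound the last sum. Let $M=\mathbb E\,e^{|\xi|}$, which lies in $(1,\infty)$ by (A). The inequalities of Markov and Hoeffding give
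$$\mathbb P_z(A_n)\le M^ne^{-|y-z|},\qquad\mathbb P_z(R_n)\le e^{-2\varepsilon^2\rho^2\lfloor n/r\rfloor}.$$
Use the first bound for $n\le|y-z|/(2\log M)$ and the second for larger $n$. Both geometric sums are exponentially small in $|y-z|$. ∎

For $z,y\in H$ let $F(z,y)=\mathbb P_z(S_n=y\text{ for some }0\le n<\tau)$. Clearly $G\ge F$, and the strong Markov property gives
$$F(z,y)\ge F(z,w)F(w,y),\qquad G(z,y)\ge F(z,w)\,G(w,y).\tag{2}$$

**Lemma 2 (lower bounds).**

*(a) There is $L$ such that $F(z,y)\ge e^{-L|y-z|}$ for all $z,y\in H$.*

*(b) If $y_j\in H$ tends to infinity in direction $m/|m|$, then $G(e_d,y_j)\ge e^{-o(|y_j|)}$.*

*Proof.* (a) Write each of the $2d$ vectors $\pm e_i$ as a sum of steps in the support of $\mu$, and put the upward steps first. The resulting path first rises and then falls, so it stays in $H$ whenever its endpoints are in $H$. Hence there is $\theta>0$ with $F(z,y)\ge\theta$ for all nearest neighbours $z,y\in H$. Any $z,y\in H$ are joined in $H$ by a nearest-neighbour path with at most $d|y-z|$ edges. Now apply (2).

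(b) Let $n=\lfloor|y_j|/|m|\rfloor$, so that $y_j=nm+o(n)$. Fix $\varepsilon>0$. By the strong law, for large $j$ the event
$$\Omega_n=\{|\xi_1+\dots+\xi_t-tm|\le\varepsilon n\text{ for all }t\le n\}$$
has probability at least $1/2$. Start the walk at $w=(1+\lceil\varepsilon n\rceil)e_d$. On $\Omega_n$ it stays in $H$ up to time $n$, because $m_d\ge0$, and for large $j$ it satisfies $|S_n-y_j|\le3\varepsilon n$. By the Markov property and (a),
$$G(e_d,y_j)\ge F(e_d,w)\;\mathbb E_w[F(S_n,y_j);\Omega_n]\ge\tfrac12e^{-L(4\varepsilon n+1)}.$$
Since $\varepsilon$ is arbitrary, (b) follows. ∎

The last lemma concerns only the one-dimensional walk $(Y_n)$. Its step $\eta=\xi\cdot e_d$ takes both signs with positive probability, by irreducibility. Write $\mathbb P_k$ when $Y_0=k\in\mathbb Z$, and define
$$V(k)=\begin{cases}\mathbb P_k(\tau=\infty)&\text{if }m_d>0,\\[2pt] \mathbb E_k[Y_0-Y_\tau]&\text{if }m_d=0.\end{cases}$$
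In the second case $\tau<\infty$ almost surely. In both cases $V(k)=0$ for $k\le0$.

**Lemma 3 (one dimension).** *For $k\ge1$ we have $0<V(k)<\infty$ and $V(k)=\mathbb E\,V(k+\eta)$. Moreover, let $f:\mathbb Z\to[0,\infty)$ be nondecreasing and satisfy*
$$f(k)=0\ \ (k\le0),\qquad f(1)=1,\qquad f(k)=\mathbb E f(k+\eta)\ \ (k\ge1).$$
*Then $f=V/V(1)$.*

*Proof.* Put $\gamma(k)=\mathbb P_k(\tau<\infty,\ Y_\tau=0)$. Run two walks from $k$ and $k+1$ with the same steps. They have the same killing time unless the lower one is killed exactly at $0$, in which case the upper one starts afresh from $1$. So for either definition of $V$ we have, in $[0,\infty]$,
$$V(k+1)=V(k)+\gamma(k)V(1)\qquad(k\ge0).\tag{3}$$
For positivity and finiteness it therefore suffices to show that $0<V(1)<\infty$.

If $m_d>0$, then $\inf_nY_n>-\infty$ almost surely. Thus $V\not\equiv0$, and (3) gives $0<V(1)\le1$.

If $m_d=0$, then $V(1)\ge1$. For $i\ge1$ let $g(i)=\sum_n\mathbb P_1(Y_n=i,\ \tau>n)$. Reading paths backwards, $g(i)$ is the expected number of visits to $1$ by the killed walk with step $-\eta$ started at $i$. Hence $g(i)\le g(1)$. Also $g(1)\le1/\mathbb P(\eta<0)$, since a negative step from $1$ kills the walk. Decomposing according to the last position before $\tau$,
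$$V(1)-1=\mathbb E_1[-Y_\tau]=\sum_{i\ge1}g(i)\,\mathbb E(-\eta-i)^+\le g(1)\,\mathbb E\,\eta^2<\infty.$$

In both cases, conditioning on the first step gives $V(k)=\mathbb E\,V(k+\eta)$ for $k\ge1$. In the second case this uses $\mathbb E\,\eta=0$.

Now let $f$ be as stated, and put $\Delta(k)=f(k+1)-f(k)\ge0$. Then $\Delta(0)=1$, and $\Delta(k)=\mathbb E\,\Delta(k+\eta)$ for $k\ge1$. So for $k\ge0$,
$$\Delta(k)=\mathbb E_k\,\Delta(Y_{n\wedge\tau})\ge\mathbb P_k(\tau\le n,\ Y_\tau=0).$$
Letting $n\to\infty$ gives $\Delta(k)\ge\gamma(k)$. By (3), the function $W=f-V/V(1)$ is therefore nondecreasing, and it vanishes for $k\le1$. If $W\not\equiv0$, let $k\ge1$ be its last zero. Since $\mathbb P(\eta>0)>0$, we get $0=W(k)=\mathbb E\,W(k+\eta)>0$, a contradiction. ∎

## 4. Proof of the theorem

### Part 2 in the direction of the drift

Suppose that $m_d\ge0$ and that $y_j\to\infty$ in direction $m/|m|$. Put $K_j(z)=G(z,y_j)/G(e_d,y_j)$. We show that
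$$K_j(z)\to V(z_d)/V(1)\qquad\text{for all }z\in H.\tag{4}$$
By (2) and Lemma 2(a),
$$K_j(w)\le1/F(e_d,w)\le e^{L|w-e_d|}.\tag{5}$$
By a diagonal argument, it thus suffices to identify the limit $K$ of an arbitrary pointwise convergent subsequence.

For $z\ne y_j$ we have $K_j(z)=\sum_{w\in H}\mu(w-z)K_j(w)$. By (5), (A) and dominated convergence, $K$ is harmonic.

Take $y=y_j$ in Lemma 1 and divide by $G(e_d,y_j)$. By Lemma 2(b) the error term tends to $0$, so $(1-\varepsilon)K(z)\le K(z+u)$. Since $\varepsilon$ is arbitrary,
$$K(z)\le K(z+u)\qquad\text{whenever }u_d\ge0.$$
When $u_d=0$ this applies to both $u$ and $-u$. Hence $K(z)=f(z_d)$ with $f$ nondecreasing and $f(1)=1$. Extend $f$ by zero to the integers $k\le0$. Lemma 3 gives $f=V/V(1)$, which proves (4).

### Part 2 in every direction

For $a\in\partial_+D$ let $\mu^a(v)=e^{a\cdot v}\mu(v)$. This probability measure satisfies (A), and its mean $\nabla\varphi(a)$ has nonnegative last coordinate. We mark the objects attached to it by a superscript $a$. Passing from $\mu$ to $\mu^a$ multiplies the probability of every path from $z$ to $y$ by $e^{a\cdot(y-z)}$. Summing over paths in $H$, and over paths stopped at $\tau$, gives respectively
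$$G^a(z,y)=e^{a\cdot(y-z)}G(z,y),\qquad h_a(z)=e^{a\cdot z}\,V^a(z_d).\tag{6}$$
By Lemma 3 applied to $\mu^a$, the function $h_a$ is finite, positive and harmonic for $\mu$.

Let $y_j\to\infty$ in direction $q$, and take $a=a(q)$. The mean of $\mu^a$ has direction $q$, so (4) applies to $\mu^a$. By (6),
$$\frac{G(z,y_j)}{G(z_0,y_j)}=e^{a\cdot(z-z_0)}\,\frac{G^a(z,y_j)}{G^a(z_0,y_j)}\longrightarrow\frac{h_a(z)}{h_a(z_0)}.$$
This proves part 2.

### Part 1

The Martin boundary $\mathcal M$ is the set of pointwise limits of $G(\cdot,y_j)/G(e_d,y_j)$ along sequences with $|y_j|\to\infty$, with the topology of pointwise convergence. The killed walk is transient, and it is irreducible by Lemma 2(a). For any such chain, the Poisson–Martin representation theorem ([3]; see also [14, §24]) states:

- every minimal harmonic function $h$ with $h(e_d)=1$ belongs to $\mathcal M$;
- every harmonic function $h$ with $h(e_d)=1$ equals $\int_{\mathcal M}K\,\nu(dK)$ for some Borel probability measure $\nu$ carried by the minimal harmonic elements of $\mathcal M$.

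Put $\kappa_b=h_b/h_b(e_d)$. By part 2 and compactness of the half-sphere, $\mathcal M=\{\kappa_b:b\in\partial_+D\}$. So every minimal harmonic function is a multiple of some $h_b$.

For the converse, note that a point $b\in\partial_+D$ is determined by $b_1,\dots,b_{d-1}$. Indeed, $\varphi$ is strictly convex in its last variable and $\partial_d\varphi(b)\ge0$, so $\varphi(b+te_d)>1$ for all $t>0$. These coordinates can be read off from $\kappa_b$, since by (6),
$$\kappa_b(e_d\pm e_i)=e^{\pm b_i}\qquad(i<d).$$
Now fix $a\in\partial_+D$ and write $\kappa_a=\int\kappa_b\,d\nu$, with $\nu$ carried by minimal functions. Evaluating at $e_d\pm e_i$ gives $\int e^{\pm(b_i-a_i)}\,d\nu=1$, and hence
$$\int\cosh(b_i-a_i)\,d\nu=1\qquad(i<d).$$
Thus $\nu$-almost surely $b_i=a_i$ for all $i<d$, that is, $b=a$. So $\nu$ is the point mass at $\kappa_a$, and $\kappa_a$ is minimal. The theorem is proved. ∎

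Since the functions $\kappa_b$ are distinct, we also recover the description of the boundary in [7, Corollary 1.1]. A sequence $y_j\in H$ with $|y_j|\to\infty$ converges in the Martin compactification if and only if $y_j/|y_j|$ converges. The Martin boundary is therefore the closed half-sphere, and all its points are minimal.

## 5. A weaker moment assumption

This section is not needed for the theorem above. It shows that the same proof works under the moment condition used in [9, 12], namely that $\varphi$ is finite only in a neighbourhood of $D$.

The geometry recalled in Section 1 holds in that setting [12], and the condition is preserved by tilting. It gives $\mathbb E\,e^{\delta|\xi|}<\infty$ for some $\delta>0$. This suffices for Lemmas 1–3, with $e^{\delta|\xi|}$ in place of $e^{|\xi|}$ in Lemma 1. The only other use of exponential moments was the dominated convergence after (5), for which we need
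$$\sum_{w\in H}\mu(w-z)/F(e_d,w)<\infty.\tag{7}$$

Let $\sigma(w)=\max_{b\in D}b\cdot w$. Suppose $w_j\in H$ tends to infinity in direction $q$, and put $a=a(q)$. The proof of Lemma 2(b) bounds $F$ as well as $G$, so
$$F(e_d,w_j)=e^{-a\cdot(w_j-e_d)}F^a(e_d,w_j)\ge e^{-\sigma(w_j)-o(|w_j|)}.$$
By compactness of the half-sphere, for every $\varepsilon>0$ there is $C_\varepsilon$ with $1/F(e_d,w)\le C_\varepsilon e^{\sigma(w)+\varepsilon|w|}$ on $H$. If $B\subset D$ is a finite $\varepsilon$-net of $D$, it follows that
$$1/F(e_d,w)\le C_\varepsilon\sum_{b\in B}\ \sum_{s\in\{-1,1\}^d}e^{(b+2\varepsilon s)\cdot w}.$$
For small $\varepsilon$, the function $\varphi$ is finite at all the points $b+2\varepsilon s$. This proves (7).
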